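# The Pfaffian Schur process as the square root of a Schur process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the generating function of the Pfaffian Schur process is the square root of that of an ordinary Schur process of twice the length. The Borodin–Rains formula for its correlation kernel is therefore a corollary of the Okounkov–Reshetikhin formula. The same doubling derives the Pfaffian Eynard–Mehta theorem from the determinantal one. Short proofs of both determinantal theorems are included.

## Introduction

This note shows that the two Pfaffian theorems of Borodin and Rains [BR] follow directly from their determinantal counterparts. We prove all four correlation theorems of that paper, numbered 1.4, 1.9, 2.2 and 3.3 there, in full generality. We regard the last one, on the Pfaffian Schur process, as the main theorem. The results on abstract processes in [BR, §4] are not discussed.

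The Eynard–Mehta theorem [EM] concerns weights that are products of minors of a chain of matrices
$$\Phi,\ W_1,\ \dots,\ W_{k-1},\ \Psi .$$
In its Pfaffian analog, which goes back to the random matrix computations of [FNH], the chain is $\epsilon,V_1,\dots,V_{k-1},\Xi$, and the skew-symmetric matrix $\epsilon$ contributes a Pfaffian. The square of the generating function of such a process is the generating function of the ordinary chain
$$\Xi^t,\ V_{k-1}^t,\ \dots,\ V_1^t,\ \epsilon,\ V_1,\ \dots,\ V_{k-1},\ \Xi .$$
The four entries of the Pfaffian kernel turn out to be, up to sign, the four values of one determinantal kernel at two points and their mirror images.

The *Schur process* of Okounkov and Reshetikhin [OR] is a measure on sequences of partitions that begin and end with $\varnothing$. In the *Pfaffian Schur process* [SI], [BR], the initial partition is allowed to be any partition with even columns. We know of three derivations of its kernel.

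- The one in [BR] uses conditional Pfaffian $L$-ensembles, inverts a skew-symmetric Gram matrix by cofactors, and converts the result into integrals by residue calculus.
- The one in [BBNV] uses the fermionic Fock space, extended free boundary states, and a Wick lemma for those states.
- The one in [G] uses Macdonald difference operators and multiple contour integrals.

Each of them computes the Pfaffian kernel from the beginning, in parallel with the determinantal case.

Here that second computation is not needed. The matrix $\epsilon$ that selects even columns is Toeplitz with symbol
$$z^{-1}-z=(1-z)(1+z^{-1}),$$
and the two factors are ordinary steps of a Schur process. So the doubled chain is itself a Schur process, with signed weights, and its kernel is already known. The identity
$$\frac{(z-1)(w+1)}{zw-1}=\frac{z-w}{zw-1}+1$$
turns that kernel into the Pfaffian one. Each of these two steps leaves a symmetric error of rank one, and such an error does not change the determinant of a skew-symmetric matrix of even order.

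Apart from elementary linear algebra, we use only the Cauchy–Binet formula and its Pfaffian form, the Jacobi–Trudi formula, and the skew Cauchy identity. The last of these serves only to find the normalization.

Several ingredients are not ours. Squaring a Pfaffian generating function is a device of Tracy and Widom [TW1]. Sasamoto and Imamura [SI, §3] applied it to a chain with a free end and then derived the matrix kernel by a separate calculation. Byun [By], building on Okada [O], interpreted the squared count of nonintersecting paths with free ends as a count on a graph doubled by reflection; this is the closest precedent for Lemma 3.1. Our proof of the Eynard–Mehta theorem condenses those of Johansson [J] and Tracy–Widom [TW2]. The factorization in §2 is also from [J], although working modulo terms of high degree removes the estimates needed there. What we have not found in the literature is the deduction of the Pfaffian kernels from the determinantal theorems applied to the doubled process.

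## 1. Eynard–Mehta chains and their doubles

In this section matrices have entries in a commutative $\mathbb Q$-algebra, and index sets are finite and linearly ordered. We write $C_{X,X'}$ for a submatrix, $C_X=C_{X,X}$, and $\bullet$ for the set of all rows or all columns.

Given weights $w(X)$ on the subsets of a set, attach an indeterminate $g_x$ to each point and put
$$\mathcal G(g)=\sum_X w(X)\prod_{x\in X}(1+g_x).$$
The coefficient of $g^Y=\prod_{y\in Y}g_y$ is the total weight of the sets containing $Y$. We also write $g$ for the diagonal matrix with entries $g_x$. Thus the process is *determinantal* with kernel $K$ exactly when
$$\mathcal G(g)=\mathcal G(0)\sum_Y g^Y\det K_Y=\mathcal G(0)\det(1+gK).$$
It is *Pfaffian*, with a skew-symmetric kernel $K$ made of $2\times2$ blocks, exactly when
$$\mathcal G(g)=\mathcal G(0)\sum_Y g^Y\operatorname{Pf}K_Y .$$

Take disjoint sets $\mathfrak X_1,\dots,\mathfrak X_k$, called *levels*. Let $\Phi$, $W_i$, $\Psi$ be matrices of formats $n\times\mathfrak X_1$, $\mathfrak X_i\times\mathfrak X_{i+1}$, $\mathfrak X_k\times n$. To a union of $n$-element subsets $X_i\subset\mathfrak X_i$ assign the weight
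$$\det\Phi_{\bullet,X_1}\,\det (W_1)_{X_1,X_2}\cdots\det (W_{k-1})_{X_{k-1},X_k}\,\det\Psi_{X_k,\bullet}.\tag{1.1}$$
For $i\le j$ let $W_{[i,j)}=W_i\cdots W_{j-1}$, an empty product being the identity. Put
$$A_j=\Phi W_{[1,j)},\qquad B_i=W_{[i,k)}\Psi,\qquad M=\Phi W_{[1,k)}\Psi .$$

**Theorem 1.1 (Eynard–Mehta).** *The weights (1.1) sum to $\det M$. If $M$ is invertible, the process is determinantal, and its kernel has the blocks*
$$K_{ij}=B_iM^{-1}A_j-\mathbf 1_{i<j}\,W_{[i,j)}.\tag{1.2}$$

*Proof.* Let $g_i$ be the block of $g$ at level $i$. The Cauchy–Binet formula gives
$$\mathcal G(g)=\det M(g),\qquad M(g)=\Phi(1+g_1)W_1\cdots W_{k-1}(1+g_k)\Psi .\tag{1.3}$$
Form the block row $A=(A_j)$, the block column $B=(B_i)$, and the strictly upper triangular matrix $W=(\mathbf 1_{i<j}W_{[i,j)})$. Opening the brackets in $M(g)$, we get
$$M(g)=M+\sum_{r\ge1}\ \sum_{i_1<\dots<i_r}A_{i_1}g_{i_1}W_{[i_1,i_2)}g_{i_2}\cdots g_{i_r}B_{i_r}=M+A(1-gW)^{-1}gB .$$
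Now evaluate
$$\det\begin{bmatrix}M&A\\-gB&1-gW\end{bmatrix}$$
by Schur complements. The lower right block has determinant $1$, and pivoting on it gives $\det M(g)$. Pivoting on $M$ gives $\det M\cdot\det(1+gK)$. ∎

Two small lemmas lead from determinants to Pfaffians.

**Lemma 1.2.** *If $\Omega$ is skew-symmetric of even order and $\phi$ is a column vector, then*
$$\det(\Omega+\phi\phi^t)=(\operatorname{Pf}\Omega)^2 .$$

*Proof.* The left side is $\det\Omega+\phi^t\operatorname{adj}(\Omega)\phi$. Since the order is even, $\operatorname{adj}(\Omega)$ is skew-symmetric, and the second term vanishes. ∎

Let $\mathfrak Y$ be a finite set and $\overline{\mathfrak Y}$ a mirror copy of it. The *fold* of a matrix $\widetilde K$ on $\mathfrak Y\sqcup\overline{\mathfrak Y}$ is the matrix on $\mathfrak Y$ with the $2\times2$ entries
$$\widehat K(x,y)=\begin{bmatrix}\widetilde K(x,\bar y)&\widetilde K(x,y)\\-\widetilde K(\bar x,\bar y)&-\widetilde K(\bar x,y)\end{bmatrix}.\tag{1.4}$$
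On a doubled set we always take $g_{\bar y}=g_y$.

**Lemma 1.3.** *If $\widehat K=K+\phi\phi^t$ with $K$ skew-symmetric, then*
$$\det(1+g\widetilde K)=\Bigl(\sum_{Y\subset\mathfrak Y}g^Y\operatorname{Pf}K_Y\Bigr)^2 .$$

*Proof.* For each $y$, folding exchanges two columns and changes the sign of one row, so it preserves determinants. It sends the identity to the block diagonal matrix $J$ with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Substitute $g_y=s_y^2$. By Lemma 1.2,
$$\det(1+g\widetilde K)=\det(1+s\widetilde Ks)=\det(J+s\widehat Ks)=\operatorname{Pf}(J+sKs)^2 .$$
Expand the last Pfaffian over perfect matchings, and group the terms by the set $Y$ of points at which no entry of $J$ is used. This gives $\sum_Yg^Y\operatorname{Pf}K_Y$. ∎

Taking square roots will be harmless. Two power series with constant term $1$ and equal squares coincide, because their sum is invertible.

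We also need the Pfaffian form of the Cauchy–Binet formula [IW]. If $\epsilon$ is skew-symmetric and $C$ has $2n$ columns, then
$$\sum_{|X|=2n}\operatorname{Pf}\epsilon_X\,\det C_{X,\bullet}=\operatorname{Pf}(C^t\epsilon C).\tag{1.5}$$
It expresses the fact that pulling back a $2$-form commutes with taking its $n$th exterior power.

Now let $\epsilon$ be a skew-symmetric matrix on $\mathfrak X_1$, and let $V_i$, $\Xi$ have formats $\mathfrak X_i\times\mathfrak X_{i+1}$, $\mathfrak X_k\times2n$. To a union of $2n$-element subsets $X_i\subset\mathfrak X_i$ assign the weight
$$\operatorname{Pf}\epsilon_{X_1}\,\det (V_1)_{X_1,X_2}\cdots\det (V_{k-1})_{X_{k-1},X_k}\,\det\Xi_{X_k,\bullet}.\tag{1.6}$$
This time put
$$B_i=V_{[i,k)}\Xi,\qquad A_j=B_1^t\,\epsilon\,V_{[1,j)},\qquad N=B_1^t\,\epsilon\,B_1 .$$

**Theorem 1.4 (Borodin–Rains).** *The weights (1.6) sum to $\operatorname{Pf}N$. If $N$ is invertible, the process is Pfaffian, and its kernel has the blocks*
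$$K_{ij}=\begin{bmatrix}B_iN^{-1}B_j^t&B_iN^{-1}A_j-\mathbf 1_{i<j}V_{[i,j)}\\[2pt] A_i^tN^{-1}B_j^t+\mathbf 1_{i>j}V_{[j,i)}^t&A_i^tN^{-1}A_j+V_{[1,i)}^t\,\epsilon\,V_{[1,j)}\end{bmatrix}.\tag{1.7}$$

*Proof.* By the two Cauchy–Binet formulas,
$$\mathcal G(g)=\operatorname{Pf}(C^t\epsilon C),\qquad C=(1+g_1)V_1\cdots V_{k-1}(1+g_k)\Xi .$$
So $\mathcal G(g)^2=\det(C^t\epsilon C)$. This is (1.3) for the chain
$$\Xi^t,\ V_{k-1}^t,\ \dots,\ V_1^t,\ \epsilon,\ V_1,\ \dots,\ V_{k-1},\ \Xi$$
with levels $\bar k<\dots<\bar1<1<\dots<k$. Theorem 1.1 gives $\mathcal G(g)^2=\det N\cdot\det(1+g\widetilde K)$, where $\widetilde K$ is the kernel (1.2) of this chain.

The whole chain has product $N$. The products of the matrices before the levels $j$ and $\bar j$ are $A_j$ and $B_j^t$. The products after the levels $i$ and $\bar i$ are $B_i$ and $-A_i^t$. The product between $\bar i$ and $j$ is $V_{[1,i)}^t\epsilon V_{[1,j)}$, and for $i>j$ the product between $\bar i$ and $\bar j$ is $V_{[j,i)}^t$.

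Hence the fold of $\widetilde K$ is (1.7), which is skew-symmetric because $N$ and $\epsilon$ are. Apply Lemma 1.3 with $\phi=0$, divide by $\det N=\mathcal G(0)^2$, and take square roots. ∎

## 2. Schur process

Our notation for symmetric functions follows [M]. We treat the specializations $\rho_i^\pm$ as independent sets of variables, so all identities below are identities of formal series graded by degree. They remain true under any degree-preserving substitution. Write
$$H(\rho;z)=\sum_{m\ge0}h_m(\rho)z^m,\qquad H(x;y)=\prod_{a,b}(1-x_ay_b)^{-1}.$$
The union of specializations is defined by $H(\rho\cup\rho';z)=H(\rho;z)H(\rho';z)$, and $\rho_I^\pm$ is the union of the $\rho_i^\pm$ with $i\in I$.

To a sequence of partitions
$$\mu^{(0)}\subset\lambda^{(1)}\supset\mu^{(1)}\subset\dots\subset\lambda^{(T)}\supset\mu^{(T)}=\varnothing$$
attach the weight
$$\prod_{i=1}^T s_{\lambda^{(i)}/\mu^{(i-1)}}(\rho_{i-1}^+)\,s_{\lambda^{(i)}/\mu^{(i)}}(\rho_i^-)\tag{2.1}$$
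and the point configuration $\{(i,\lambda^{(i)}_a-a):1\le i\le T,\ a\ge1\}$. We call the $\rho_i^+$ *ascents* and the $\rho_i^-$ *descents*. The descents after level $i$ contribute degree at least $|\lambda^{(i)}|$ to the weight, so each degree contains only finitely many sequences.

The *Schur process* is obtained by requiring $\mu^{(0)}=\varnothing$. In its generating function $\mathcal G(g)$ we take $g$ to vanish outside an arbitrary finite set $\mathfrak Y\subset\{1,\dots,T\}\times\mathbb Z$.

**Proposition 2.1.** *The total weight of the Schur process is*
$$Z=\prod_{0\le i<j\le T}H(\rho_i^+;\rho_j^-).$$

*Proof.* The skew Cauchy identity [M, I.5, Example 26] reads
$$\sum_\lambda s_{\lambda/\mu}(\rho)s_{\lambda/\nu}(\rho')=H(\rho;\rho')\sum_\kappa s_{\mu/\kappa}(\rho')s_{\nu/\kappa}(\rho).$$
It exchanges an ascent $\rho$ with a following descent $\rho'$ at the price of a factor $H(\rho;\rho')$. Once all descents precede all ascents, only the sequence of empty partitions remains, with weight $1$. ∎

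Let $[z^uw^v]$ denote coefficient extraction, that is, the integral against $(2\pi\mathrm i)^{-2}z^{-u-1}w^{-v-1}\,dz\,dw$ over circles about $0$. The conditions $|zw|>1$ and $|zw|<1$ stand, respectively, for the expansions
$$\frac1{zw-1}=\sum_{a<0}(zw)^a,\qquad\frac1{zw-1}=-\sum_{a\ge0}(zw)^a .\tag{2.2}$$

**Theorem 2.2 (Okounkov–Reshetikhin).** *The Schur process is determinantal with kernel*
$$K(i,u;j,v)=[z^uw^v]\ \frac{F_i(z)}{F_j(w^{-1})}\,\frac1{zw-1},\qquad F_i(z)=\frac{H(\rho^-_{[i,T]};z)}{H(\rho^+_{[0,i)};z^{-1})},\tag{2.3}$$
*where $|zw|>1$ if $i\ge j$, and $|zw|<1$ if $i<j$.*

*Remark 2.3.* In the arXiv text of [BR, Theorem 2.2], the two cases are misprinted as $i\le j$ and $i\ge j$. The rule above is the one used for $K_{12}$ in [BR, Theorem 3.3].

*Proof.* Fix $d$ and compute modulo terms of degree greater than $d$. Then every $H(\rho;z)^{\pm1}$ is a polynomial in $z$. Choose $n\ge d$ large, and let
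$$\mathfrak X=\{-n,\dots,n-1\},\qquad\mathfrak X_-=\{-n,\dots,-1\}.$$
All partitions that contribute fit in the $n\times n$ square. We identify such a partition $\lambda$ with the $n$-element subset $\{\lambda_a-a:a\le n\}$ of $\mathfrak X$, so that $\varnothing$ becomes $\mathfrak X_-$. The Jacobi–Trudi formula [M, I.(5.4)] says that
$$s_{\lambda/\mu}(\rho)=\det U(\rho)_{\lambda,\mu},\qquad U(\rho)=[h_{x-y}(\rho)]_{x,y\in\mathfrak X}.$$
By Cauchy–Binet, the sum of (2.1) over the $\mu^{(i)}$ is the weight (1.1) of the chain
$$\Phi=\bigl(U(\rho_0^+)^t\bigr)_{\mathfrak X_-,\bullet},\qquad W_i=U(\rho_i^-)U(\rho_i^+)^t,\qquad\Psi=U(\rho_T^-)_{\bullet,\mathfrak X_-}.\tag{2.4}$$
The matrix $M$ is the identity plus terms of positive degree, so it is invertible and Theorem 1.1 applies.

To evaluate (1.2), write vectors as Laurent polynomials $\sum c_xz^x$. Then $U(\rho)$ multiplies by $H(\rho;z)$, and $U(\rho)^t$ multiplies by $H(\rho;z^{-1})$, with exponents outside $\mathfrak X$ discarded. The finitely many polynomials that occur below do not depend on $n$, so for large $n$ nothing is discarded.

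Let $\pi$ be the projection onto the negative powers of $z$, and put
$$p=H(\rho^+_{[0,T)};z^{-1}),\qquad q=H(\rho^-_{[1,T]};z).$$
Then
$$A_jf=\pi(qF_j^{-1}f),\qquad B_ic=F_i\,p\,c,\qquad Mc=\pi(q\,p\,c),\qquad W_{[i,j)}f=F_iF_j^{-1}f .$$
For $(j,v)\in\mathfrak Y$, consider
$$c=p^{-1}\,\pi(F_j^{-1}z^v).$$
It contains only negative powers of $z$. Multiplication by $q$ preserves $\ker\pi$, so $Mc=\pi(qF_j^{-1}z^v)=A_jz^v$. Thus $c=M^{-1}A_jz^v$, and (1.2) becomes
$$K_{ij}z^v=F_i\cdot(\pi-\mathbf 1_{i<j})(F_j^{-1}z^v).$$
Finally,
$$F_j(z)^{-1}z^v=[w^v]\ F_j(w^{-1})^{-1}\sum_{a\in\mathbb Z}(zw)^a,$$
and $\pi-\mathbf 1_{i<j}$ replaces the last sum by the appropriate series in (2.2). This proves (2.3) up to degree $d$, which was arbitrary. ∎

## 3. Pfaffian Schur process

The *Pfaffian Schur process* has the same weights (2.1) and the same point configurations, but $\mu^{(0)}$ now ranges over all partitions with even columns. Summing over $\mu^{(0)}$ produces the factor $\tau_{\lambda^{(1)}}(\rho_0^+)$ of [BR], where $\tau_\lambda=\sum_{\kappa'\text{ even}}s_{\lambda/\kappa}$. Denote the generating function of this process by $\mathcal G^o(g)$.

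Let $t$ be a variable of degree $1$, and define specializations $\alpha,\beta$ by
$$H(\alpha;z)=1-tz,\qquad H(\beta;z)=1+tz .$$
The *doubled process* is the ordinary Schur process with levels $\bar T<\dots<\bar1<1<\dots<T$ whose steps, alternately ascents and descents, are
$$\underbrace{\rho_T^-,\ \rho_{T-1}^+,\ \dots,\ \rho_1^+,\ \rho_1^-,\ \rho_0^+\cup\alpha}_{\text{first half}},\quad\underbrace{\rho_0^+\cup\beta,\ \rho_1^-,\ \rho_1^+,\ \dots,\ \rho_{T-1}^+,\ \rho_T^-}_{\text{second half}}.\tag{3.1}$$
Let $\widetilde{\mathcal G}(g)$ be its generating function, with $g_{(\bar i,u)}=g_{(i,u)}$.

The size of each partition in this process is at most the degree of the weight in the $\rho$'s. This is seen from the ascents in the first half and from the descents in the second. So in each $\rho$-degree $\widetilde{\mathcal G}(g)$ is a polynomial in $t$, and we may set $t=1$.

**Lemma 3.1.** $\widetilde{\mathcal G}(g)\big|_{t=1}=\mathcal G^o(g)^2$.

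*Proof.* Work modulo terms of $\rho$-degree greater than $d$. Use the matrices (2.4) with $n$ large and even, and put
$$C=U(\rho_0^+)^t(1+g_1)W_1\cdots W_{T-1}(1+g_T)\Psi .$$
Triangular Toeplitz matrices satisfy $U(\rho\cup\rho')=U(\rho)U(\rho')$. Therefore Jacobi–Trudi and Cauchy–Binet give
$$\mathcal G^o(g)=\sum_{\kappa'\text{ even}}\det C_{\kappa,\bullet},\qquad\widetilde{\mathcal G}(g)=\det\bigl(C^t\,U(\alpha)U(\beta)^t\,C\bigr).$$

Let $S=[\delta_{x,y+1}]_{x,y\in\mathfrak X}$ and $\epsilon=S^t-S$. For $X=\{x_1<\dots<x_n\}$ the matrix $\epsilon_X$ is tridiagonal, so
$$\operatorname{Pf}\epsilon_X=\epsilon(x_1,x_2)\,\epsilon(x_3,x_4)\cdots\epsilon(x_{n-1},x_n).$$
If $X$ corresponds to $\kappa$, this equals $1$ when $\kappa_1=\kappa_2,\ \kappa_3=\kappa_4,\dots$, and $0$ otherwise (as observed in [BR]). Hence $\mathcal G^o(g)=\operatorname{Pf}(C^t\epsilon C)$ by (1.5).

On the other hand, at $t=1$,
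$$U(\alpha)U(\beta)^t=(1-S)(1+S^t)=\epsilon+ee^t,$$
where $e$ is the basis vector at $-n$. Apply Lemma 1.2 with $\Omega=C^t\epsilon C$ and $\phi=C^te$. ∎

Put $H^o(x)=\prod_{a<b}(1-x_ax_b)^{-1}$.

**Proposition 3.2.** *The total weight of the Pfaffian Schur process is*
$$Z^o=H^o(\rho^-_{[1,T]})\prod_{0\le i<j\le T}H(\rho_i^+;\rho_j^-).$$

*Proof.* Apply Proposition 2.1 to (3.1), writing $x$ for the variables of $\rho^-_{[1,T]}$. There is one factor for each pair consisting of an ascent and a later descent. Pairs inside the first half give $Z\prod_a(1-tx_a)$, pairs inside the second give $Z\prod_a(1+tx_a)$, and the remaining pairs give $H(x;x)$. At $t=1$ the product is $Z^2H^o(x)^2$. Use Lemma 3.1 with $g=0$ and take square roots. ∎

For $T=1$ and trivial $\rho_0^+$, this is Littlewood's identity $H^o=\sum_{\lambda'\text{ even}}s_\lambda$. So our $H^o$ agrees with that of [BR].

To state the main theorem, set
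$$G_i(z)=\frac{H(\rho^-_{[i,T]};z)}{H(\rho^-_{[1,T]}\cup\rho^+_{[0,i)};z^{-1})},\qquad f_{i,1}(z)=\frac{z\,G_i(z)}{z^2-1},\qquad f_{i,2}(z)=\frac1{G_i(z^{-1})},$$
where $(z^2-1)^{-1}$ is expanded for $|z|>1$.

**Theorem 3.3 (Borodin–Rains).** *For every finite $Y\subset\{1,\dots,T\}\times\mathbb Z$, the total weight in the Pfaffian Schur process of the configurations containing $Y$ is $Z^o\operatorname{Pf}K_Y$, where*
$$K_{ab}(i,u;j,v)=[z^uw^v]\ \frac{z-w}{zw-1}\,f_{i,a}(z)\,f_{j,b}(w),\qquad a,b\in\{1,2\}.\tag{3.2}$$
*Here $|zw|>1$ in $K_{11}$, in $K_{12}$ for $i\ge j$, and in $K_{21}$ for $i\le j$. In all other cases $|zw|<1$.*

*Remark 3.4.* Written as integrals against $(2\pi\mathrm i)^{-2}z^{-u}w^{-v}\,dz\,dw$, the entries $K_{11},K_{12},K_{22}$ have the integrands
$$\frac{(z-w)\,G_i(z)G_j(w)}{(z^2-1)(w^2-1)(zw-1)},\qquad\frac{(z-w)\,G_i(z)}{(z^2-1)(zw-1)\,w\,G_j(w^{-1})},\qquad\frac{z-w}{zw(zw-1)\,G_i(z^{-1})G_j(w^{-1})}.$$
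These are the formulas of [BR, Theorem 3.3], except that $K_{22}$ is printed there with $1-zw$ in place of $zw-1$. This sign correction is known; see [BBCS, Remark 4.1] and [G, §2.3].

*Proof.* Apply Theorem 2.2 to the doubled process. Listing the descents after a level of (3.1) and the ascents before it, we find that the functions $F$ of this process are
$$\widetilde F_i(z)=\frac{G_i(z)}{1+t/z},\qquad\widetilde F_{\bar i}(z)=\frac{1-tz}{G_i(z^{-1})}.$$

We may set $t=1$ in its kernel $\widetilde K$. Indeed, in a fixed $\rho$-degree, the only infinite series in (2.3) are $(zw-1)^{-1}$, the factor $(1+t/z)^{-1}$ for an unbarred row level, and the factor $(1-t/w)^{-1}$ for a barred column level. If all three occur, the row level is the later one, so all three are expanded in negative powers. If one of the last two is absent, the exponent of the corresponding variable leaves only finitely many terms of $(zw-1)^{-1}$. In either case each coefficient is a finite sum.

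At $t=1$ we have
$$\widetilde F_i(z)=(z-1)f_{i,1}(z),\qquad-\widetilde F_{\bar i}(z)=(z-1)f_{i,2}(z),$$
$$\frac1{\widetilde F_{\bar j}(w^{-1})}=(w+1)f_{j,1}(w),\qquad\frac1{\widetilde F_j(w^{-1})}=(w+1)f_{j,2}(w).$$
So the fold (1.4) of $\widetilde K$ is
$$\widehat K_{ab}(i,u;j,v)=[z^uw^v]\ \frac{(z-1)(w+1)}{zw-1}\,f_{i,a}(z)\,f_{j,b}(w).$$
The entries $11,12,21,22$ come from the pairs of levels $(i,\bar j)$, $(i,j)$, $(\bar i,\bar j)$, $(\bar i,j)$. For these pairs, the expansion rule of Theorem 2.2 is exactly the rule stated after (3.2).

Since $(z-1)(w+1)=(z-w)+(zw-1)$, we obtain
$$\widehat K=K+\phi\phi^t,\qquad\phi(i,u,a)=[z^u]f_{i,a}(z).$$
Exchanging $z$ and $w$ in (3.2) shows that $K$ is skew-symmetric. Lemma 3.1, Theorem 2.2, Proposition 3.2 and Lemma 1.3 now give, for $g$ supported on any finite set $\mathfrak Y$,
$$\mathcal G^o(g)^2=(Z^o)^2\det(1+g\widetilde K)=\Bigl(Z^o\sum_{Y\subset\mathfrak Y}g^Y\operatorname{Pf}K_Y\Bigr)^2 .$$
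Both series being squared have constant term $1$, so they are equal. Comparing the coefficients of $g^Y$ proves the theorem. ∎

*Remark 3.5.* Theorems 2.2 and 3.3 yield numerical identities when all the $H(\rho_i^\pm;z)^{\pm1}$ are holomorphic in a disc of radius greater than $1$ and the contours are close to the unit circle. To see this, replace each $H(\rho_i^\pm;z)$ by $H(\rho_i^\pm;sz)$. The normalizations and the contour integrals are then holomorphic in $s$ in a disc of radius greater than $1$, and the formal identities give their Taylor expansions. Hence the weights, summed degree by degree, converge at $s=1$ to the stated values. The convergence is absolute if the weights are nonnegative. By domination, it is also absolute for specializations into finitely many variables from the open unit disc.
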